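\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Sharp scales and limits of very weak solutions]
{On the wave equation with multiplicities and measure coefficients: sharp scales and limits of very weak solutions}
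\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study very weak solutions of the wave equation whose coefficients are non-negative distributions in the space variable. Garetto proved well-posedness when the coefficients are mollified at the scale $1/\ln\ln(1/\eps)$. In dimension $n\ge2$ we show that, for every mollifier, a scale works for all coefficients if and only if it is bounded below by a multiple of $(\ln(1/\eps))^{-2/(n+2)}$. Full matrices are allowed, and the exact scale is also found for Lebesgue and H\"older coefficients. For the operator $\partial_t^2-a(x)\Delta$, hence always when $n=1$, we characterise the well-posed regularisations, and with the standard mollifier no logarithm is needed. For this operator and $H^1$ data the regularised solutions always converge, and the limit depends on $a$ only through its absolutely continuous part. For unequal coefficients convergence can fail in every H\"older class below $C^{1,1}$.
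\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
\partial_t^2u-\sum_{i,j=1}^na_{ij}(x)\partial_i\partial_ju&=f(t,x),\quad t\in[0,T],\ x\in\R^n,\\
u(0,x)&=g_0,\\
\partial_tu(0,x)&=g_1,
\end{split}
\end{equation}
with $f\in C^\infty([0,T],\E'(\R^n))$ and $g_0,g_1\in\E'(\R^n)$. The real symmetric matrix $A=(a_{ij})$ has entries in $\E'(\R^n)$ and is non-negative: $A\xi\cdot\xi\ge0$ for all $\xi\in\R^n$. Its entries are therefore finite measures. We call the equation \emph{diagonal} if $A=\mathrm{diag}(a_1,\dots,a_n)$ and \emph{isotropic} if $A=a\,\Id$.

For smooth diagonal coefficients, $C^\infty$ well-posedness follows from Oleinik's work \cite{O70}. For measures the products in \eqref{CP} need not be defined. Following Garetto and Ruzhansky \cite{GR15}, one then mollifies the coefficients at a scale $\omega(\eps)\to0$. The net $(u_\eps)_\eps$ of regularised solutions is a \emph{very weak solution} if each of its derivatives grows at most like a power of $1/\eps$. Garetto \cite[Theorem 5.3]{G21} proved that the diagonal problem is very weakly well-posed, using the scale
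\[
\omega(\eps)^{-1}=\ln\ln(1/\eps).
\]
Discacciati, Garetto and Loizou \cite{DGL} added lower order terms when $n=1$ and obtained very weak solutions of Sobolev type. In both papers the constants in the Sobolev estimates depend exponentially on high derivatives of the coefficients. Logarithmic conditions also appear in the earlier theory of symmetric systems \cite{LO91}. Deguchi and Oberguggenberger \cite{DO16} removed them for the conservative wave equation, and for the non-conservative one when $n=1$. They assume a positive lower bound on the coefficient, which excludes multiplicities.

The net $(u_\eps)_\eps$ is known to converge for smooth coefficients \cite{G21}, and in one-dimensional models with a jump \cite{GO,DO16,DGL}. Its dependence on the mollifier is examined in two examples in \cite[Section 6]{G21}. These works leave two questions open.
\begin{itemize}
\item Which mollifiers and scales make \eqref{CP} very weakly well-posed?
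\item Does the very weak solution have a limit, and what does the limit depend on?
\end{itemize}

Our {\bf main results} are the following.

\smallskip
(A) \emph{Let $n\ge2$ and fix any mollifier. The problem \eqref{CP} is very weakly well-posed at the scale $\omega$ for every $A\ge0$ if and only if}
\[
\omega(\eps)^{-1}=O\big((\ln(1/\eps))^{2/(n+2)}\big).
\]
\emph{The condition is necessary already for diagonal coefficients and smooth data. The exact exponent is $2p/(n+2p)$ for coefficients in $L^p$, and $2/(2-s)$ for diagonal coefficients of H\"older order $s<2$} (Theorem \ref{thm_scale}).

\smallskip
(B) \emph{Let $n\ge1$. The isotropic problem is very weakly well-posed for a moderate net $a_\eps\ge0$ supported in a fixed compact set if and only if, for some $K$ and all small $\eps$,}
\[
\Delta a_\eps\le K\ln^2(1/\eps)+\eps^{-K}a_\eps.
\]
\emph{With the standard mollifier this holds for every measure $a\ge0$ and every scale, including $\omega(\eps)=\eps$} (Theorem \ref{thm_iso} and Corollary \ref{cor_iso}).

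\smallskip
(C) \emph{For the isotropic problem with any measure $a\ge0$ and data in $H^1$, the net $(u_\eps)_\eps$ converges in $C([0,T],H^1)$. The limit is independent of the mollifier, of the scale and of the singular part of $a$} (Theorem \ref{thm_limit}). \emph{For $n\ge2$ there are diagonal coefficients of every H\"older order $s<2$, and smooth data, for which no mollifier and no scale give a limit in $\D'$} (Theorem \ref{thm_nolimit}).

\smallskip
The two kinds of equation behave differently because $a\Delta$ is symmetric for the Dirichlet inner product, whereas $\sum_i a_i\partial_i^2$ can have non-real eigenvalues. Note that (A) concerns whole classes of coefficients. We do not characterise the individual non-isotropic nets that are well-posed.

Section \ref{sec_prelim} fixes the definitions and proves a Glaeser inequality for mollified matrices. Section \ref{sec_energy} contains Sobolev estimates in which high derivatives of the coefficients enter only polynomially. We prove (B) in Section \ref{sec_iso}, (A) in Section \ref{sec_scale} and (C) in Section \ref{sec_limit}, which ends with two examples.

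\section{Preliminaries}\label{sec_prelim}

\subsection{Very weak solutions and regularisations}
A \emph{mollifier} is a function $0\le\varphi\in C_c^\infty(\R^n)$ of integral $1$, and $\varphi_r(x)=r^{-n}\varphi(x/r)$. A \emph{scale} is a bounded positive function $\omega$ on $(0,1]$ such that $\omega(\eps)\to0$ as $\eps\to0$ and $\omega(\eps)\ge c\eps^N$ for some $c,N>0$. Estimates on nets are required for small $\eps$ only, and we write
\[
\ell=\ell(\eps)=\ln(1/\eps).
\]
A net of smooth functions on $\R^n$ or on $[0,T]\times\R^n$ is \emph{moderate} if, on each compact set, each derivative is $O(\eps^{-N})$ for some $N$. It is \emph{negligible} if, on each compact set, each derivative is $O(\eps^q)$ for all $q$.

Given data are regularised by convolution in $x$. The mollifiers and scales used for them are arbitrary, and may differ from those used for $A$. The resulting nets are moderate. Data may be complex valued; in energy arguments we treat real and imaginary parts separately.

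\begin{definition}\label{def_wp}
Let $(A_\eps)_\eps$ be a moderate net of non-negative matrices supported in a fixed compact set. The problem \eqref{CP} is \emph{very weakly well-posed for $(A_\eps)_\eps$} if the problem with coefficients $A_\eps$ has a unique smooth solution $u_\eps$ for all smooth data, and
\begin{itemize}
\item[(i)] moderate nets of data give a moderate net $(u_\eps)_\eps$;
\item[(ii)] negligible nets of data give a negligible net $(u_\eps)_\eps$.
\end{itemize}
\end{definition}

This gives existence and uniqueness in the sense of \cite[Section 2.1]{G21}. Indeed, let $(u'_\eps)_\eps$ be a moderate solution after a negligible change of data and coefficients, which need not preserve $A_\eps\ge0$. Then $u_\eps-u'_\eps$ solves the problem for $A_\eps$ with negligible data, so it is negligible.

\begin{remark}\label{rem_neg}
Property (i) implies (ii). If the data are negligible, a diagonal argument over a countable family of seminorms gives $q(\eps)\to\infty$ such that the data multiplied by $\eps^{-q(\eps)}$ are moderate. By (i) and linearity $(\eps^{-q(\eps)}u_\eps)_\eps$ is moderate, so $(u_\eps)_\eps$ is negligible.
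\end{remark}

For $-n\le s<2$, let $X^s$ consist of the compactly supported elements of
\[
\begin{cases}
\text{the space of finite measures},&s=-n,\\
L^{n/|s|}(\R^n),&-n<s\le0,\\
C^{0,s}(\R^n),&0<s\le1,\\
C^{1,s-1}(\R^n),&1<s<2.
\end{cases}
\]
Thus $s=0$ corresponds to $L^\infty$, and $s=-n$ imposes no restriction in \eqref{CP}. If $b\in C_c^\infty(\R^n)$, the norm of $r^sb(\cdot/r)$ in $X^s$ is bounded for $0<r\le1$.

\subsection{Glaeser's inequality for mollified matrices}
For $0\le a\in C^2(\R^n)$, Taylor's formula gives Glaeser's inequality
\begin{equation}\label{glaeser}
|\partial_ma(x)|^2\le2\|\partial_m^2a\|_\infty\,a(x).
\end{equation}
Let $\Lambda\ge1$. We say that a smooth matrix $A\ge0$ satisfies $(G_\Lambda)$ at $x$ if
\[
|(\partial_mA)(x)\xi|^2\le\Lambda^2A(x)\xi\cdot\xi,\qquad\|\partial_m\partial_{m'}A(x)\|\le\Lambda^2
\]
for all $\xi\in\R^n$ and all $m,m'$. By \eqref{glaeser}, a diagonal matrix satisfies this everywhere with $\Lambda^2=1+C\|\nabla^2A\|_\infty$. A general smooth matrix need not satisfy it for any $\Lambda$: take $A(x)\xi\cdot\xi=(\xi_1+x_1\xi_2)^2$ at $x=0$ and $\xi=(0,1)$. Mollified matrices, however, always do.

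\begin{proposition}\label{prop_glaeser}
Let $A\ge0$ have entries in $X^s$, and assume that $A$ is diagonal if $s>0$. For every mollifier $\varphi$ there is $C\ge1$ such that $A*\varphi_r$ satisfies $(G_\Lambda)$ on $\R^n$ with $\Lambda^2=Cr^{s-2}$, for $0<r\le1$.
\end{proposition}

\begin{proof}
Let $s>0$. Convolution with $\nabla^2\varphi_r$ annihilates affine functions, and $A$ differs from an affine function by $O(r^s)$ on $x-\supp\varphi_r$. Hence $\|\nabla^2(A*\varphi_r)\|_\infty\le Cr^{s-2}$, and \eqref{glaeser} applies.

Let $s\le0$ and $\mu=\operatorname{tr}A$. Then $A=M\mu$, where the matrix $M(y)$ is non-negative and has trace $1$ for $\mu$-a.e.\ $y$. In particular $|M\xi|^2\le M\xi\cdot\xi$. The set $F=x-\supp\varphi_r$ satisfies $\mu(F)\le Cr^{n+s}$, by H\"older's inequality when $s>-n$. This gives the bound on the second derivatives. Applying \eqref{glaeser} to $\varphi$ we get $|\partial_m\varphi_r|^2\le Cr^{-n-2}\varphi_r$. By the Cauchy--Schwarz inequality,
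\begin{align*}
|\partial_m(A*\varphi_r)(x)\xi|^2&\le\mu(F)\int|\partial_m\varphi_r(x-y)|^2|M(y)\xi|^2\,d\mu(y)\\
&\le Cr^{s-2}(A*\varphi_r)(x)\xi\cdot\xi.\qedhere
\end{align*}
\end{proof}

\subsection{A weighted space}
For $0\le\rho\in L^1(\R^n)$ with compact support we set
\[
J_\rho(v)=\int\frac{|v|^2}{\rho}\,dx,\qquad V_\rho=\{v\in H^1(\R^n):J_\rho(v)<\infty\},
\]
where $0/0=0$ and $c/0=\infty$ for $c>0$. Elements of $V_\rho$ vanish a.e.\ on $\{\rho=0\}$. With the squared norm $\|\nabla v\|_{L^2}^2+J_\rho(v)$, the space $V_\rho$ is a Hilbert space, and it embeds compactly in $L^2$ by Rellich's theorem. If $\rho$ and $W$ are smooth, then $\rho W\in V_\rho$.

\section{$C^\infty$ well-posedness and Sobolev estimates}\label{sec_energy}

We use the energy method of Oleinik \cite{O70}, with a weight $\Lambda$ in the energy to keep track of the constants.

\begin{proposition}\label{prop_energy}
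Let $A\ge0$ be smooth and bounded together with all its derivatives, and put $M_k=1+\|A\|_{W^{k,\infty}}$. Let $u\in C^2([0,T],H^\infty)$ solve \eqref{CP}. Assume that $(G_\Lambda)$ holds on a closed set which contains $\supp u(t)$ for all $t$. Then, for every integer $k\ge0$ and all $t\in[0,T]$,
\[
\|u(t)\|_{H^k}+\|\partial_tu(t)\|_{H^k}\le CM_k^{k+1}e^{C\Lambda}\mathcal N_k,
\]
where $C=C(n,k,T)$ and $\mathcal N_k=\|g_0\|_{H^{k+1}}+\|g_1\|_{H^k}+\int_0^T\|f(t)\|_{H^k}\,dt$.
\end{proposition}

\begin{proof}
For $0\le j\le k$ define $E_j\ge0$ by
\[
E_j^2=\sum_{|\alpha|=j}\int\Big(|\partial^\alpha\partial_tu|^2+A\nabla\partial^\alpha u\cdot\nabla\partial^\alpha u+\Lambda^2|\partial^\alpha u|^2\Big)dx.
\]
For $|\alpha|=j$ we write the differentiated equation as
\[
\partial_t^2\partial^\alpha u-\Div(A\nabla\partial^\alpha u)=R_\alpha+\partial^\alpha f.
\]
By the Leibniz rule, $R_\alpha$ is a linear combination of terms of three kinds.
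\begin{itemize}
\item The terms with one derivative on $A$ are components of the vectors $(\partial_mA)\nabla\partial^\beta u$ with $|\beta|=j$. By $(G_\Lambda)$ their $L^2$-norms are at most $\Lambda E_j$.
\item The terms with two derivatives on $A$ have $j$ derivatives on $u$. Their norms are at most $\Lambda^2\max_{|\beta|=j}\|\partial^\beta u\|_{L^2}\le\Lambda E_j$.
\item The other terms have at most $j-1$ derivatives on $u$. Their norms are at most $M_k\sum_{m<j}E_m$.
\end{itemize}
Integration by parts now gives
\begin{align*}
\frac12\frac{d}{dt}E_j^2&=\sum_{|\alpha|=j}\int\partial^\alpha\partial_tu\,\big(R_\alpha+\partial^\alpha f+\Lambda^2\partial^\alpha u\big)\,dx\\
&\le CE_j\Big(\Lambda E_j+M_k\sum_{m<j}E_m+\|f\|_{H^k}\Big).
\end{align*}
Since $E_j(0)\le C\Lambda M_k\mathcal N_k$, Gr\"onwall's lemma and induction on $j$ yield $\sup_tE_j\le CM_k^{j+1}e^{C\Lambda}\mathcal N_k$.
\end{proof}

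\begin{corollary}\label{cor_smooth}
Let $A\ge0$ be smooth and compactly supported, and let $(G_\Lambda)$ hold on $\R^n$ for some $\Lambda$. Then \eqref{CP} has a unique smooth solution for all smooth data. If $A$ vanishes near the boundary of a ball $B$, the solution in $B$ depends only on the restrictions of $A$ and of the data to $B$.
\end{corollary}

\begin{proof}
Outside $\supp A$ the equation reads $\partial_t^2u=f$. A solution with zero data is therefore supported in $\supp A$, and it vanishes by Proposition \ref{prop_energy}.

A cut-off function equal to $1$ near $\supp A$ commutes with the operator. For existence we may thus assume that the data have compact support. Let $u_\delta$, $0<\delta<1$, solve the strictly hyperbolic problem with matrix $A+\delta\Id$, which also satisfies $(G_\Lambda)$. By Proposition \ref{prop_energy}, the $u_\delta$ are bounded in every $C^1([0,T],H^k)$. The difference $u_\delta-u_{\delta'}$ solves the problem for $A+\delta\Id$ with zero initial data and right-hand side $(\delta-\delta')\Delta u_{\delta'}$. Hence $u_\delta$ converges in these spaces as $\delta\to0$. The limit solves \eqref{CP}, and the equation shows that it is smooth in $t$.

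Finally, let $\chi\in C_c^\infty(B)$ equal $1$ near $B\cap\supp A$. Then $\chi u$ solves the problem with matrix $1_BA$ and with the data multiplied by $\chi$. The last assertion follows from uniqueness.
\end{proof}

The corollary applies to all the regularised problems below, by \eqref{glaeser} or Proposition \ref{prop_glaeser}. In checking Definition \ref{def_wp}, the same cut-off argument allows us to assume that all nets are supported in a fixed ball. By Remark \ref{rem_neg}, Sobolev embedding and the equation, it then suffices to bound each norm $\|u_\eps\|_{C^1([0,T],H^k)}$ by a power of $1/\eps$ when the data are moderate.

\section{The case $n=1$ and the isotropic equation}\label{sec_iso}

In this section $n\ge1$ and the regularised equation is $\partial_t^2u-a_\eps(x)\Delta u=f_\eps$.

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm_iso}
Let $(a_\eps)_\eps$ be a moderate net of non-negative functions supported in a fixed compact set $F$. The following are equivalent.
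\begin{itemize}
\item[(i)] The problem is very weakly well-posed for $(a_\eps\Id)_\eps$.
\item[(ii)] The solution net is moderate for $f=0$, $g_1=0$ and one $g_0\in C_c^\infty(\R^n)$ equal to $|x|^2$ near $F$.
\item[(iii)] There is $K>0$ such that, for all small $\eps$,
\begin{equation}\label{criterion}
\Delta a_\eps\le K\ell^2+\eps^{-K}a_\eps\quad\text{on }\R^n.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that (ii) holds and (iii) fails. Then there are $\eps_k\to0$ and $p_k\in F$ such that
\[
\mu_k^2:=\Delta a_{\eps_k}(p_k)>k\,\ell(\eps_k)^2+\eps_k^{-k}a_{\eps_k}(p_k).
\]
Since $(a_\eps)_\eps$ is moderate, $a_{\eps_k}(p_k)=O(\eps_k^q)$ for all $q$. By \eqref{glaeser} the same is true of $\nabla a_{\eps_k}(p_k)$. The moderate net $w_\eps=\Delta u_\eps$ satisfies
\[
\partial_t^2w_\eps=(\Delta a_\eps)w_\eps+2\nabla a_\eps\cdot\nabla w_\eps+a_\eps\Delta w_\eps.
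\]
For large $k$, the function $y(t)=w_{\eps_k}(t,p_k)$ therefore obeys $|y''-\mu_k^2y|\le1$, with $y(0)=2n$ and $y'(0)=0$. Hence
\[
y(T)\ge(2n-\mu_k^{-2})\cosh(\mu_kT)\ge\tfrac12\eps_k^{-T\sqrt k},
\]
which contradicts moderateness.

Now assume (iii), and take moderate data supported in a fixed ball. We omit the index $\eps$. Steps 1 and 2 adapt to degenerate coefficients the exchange of time and space derivatives used in \cite[Section 3.1]{DO16}.

\emph{Step 1: time derivatives.} Integration by parts gives
\[
\frac{d}{dt}\int\big(|\nabla\partial_tu|^2+a|\Delta u|^2\big)dx=2\int\nabla\partial_tu\cdot\nabla f\,dx.
\]
Together with Poincar\'e's inequality, this shows that $u$ is moderate in $H^1$, uniformly in $t$. Each $\partial_t^ju$ solves the same equation with moderate data, so it is also moderate in $H^1$.

\emph{Step 2: the region where $a$ is not too small.} We claim that $a^{2k}\partial_t^ju$ is moderate in $H^{k+1}$ for all $j,k\ge0$. Step 1 is the case $k=0$. Assume the claim for $k$, and put $b=a^{2k+2}$ and $v=\partial_t^ju$. Then
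\[
\Delta(bv)=a^{2k+1}(\partial_t^2v-\partial_t^jf)+2\Div(v\nabla b)-v\Delta b.
\]
Both $\nabla b$ and $\Delta b$ are products of $a^{2k}$ and a moderate net. So the right-hand side is moderate in $H^k$, and $bv$ is moderate in $H^{k+2}$. This proves the claim.

Let $\zeta$ be a moderate net which vanishes on $\{a<\eps^m/2\}$, for a fixed $m$. Then $\zeta a^{-2k}$ is moderate for every $k$. By the claim, $\zeta u$ is moderate.

\emph{Step 3: the region where $a$ is small.} Choose $N\ge0$ such that $|\partial_e^3a|\le\eps^{-N}$ for all unit vectors $e$. Put $m=\max(K,2N)$ and $Z=\{a\le\eps^m\}$. For $x\in Z$ and $0<\tau\le\eps^N$, Taylor's formula gives
\begin{equation}\label{taylor}
0\le a(x)\pm\tau\partial_ea(x)+\frac{\tau^2}2\partial_e^2a(x)+\frac{\tau^2}6.
\end{equation}
Adding the two inequalities with $\tau=\eps^N$, we find $\partial_e^2a(x)\ge-3$. On the other hand $\Delta a(x)\le K\ell^2+1$ by \eqref{criterion}. Hence $\|\nabla^2a(x)\|\le\Lambda_0^2$, where $\Lambda_0=C\ell\ge1$. If $a(x)>0$, we take $\tau=\sqrt{a(x)}/\Lambda_0$ in \eqref{taylor} and obtain
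\[
|\partial_ea(x)|\le2\Lambda_0\sqrt{a(x)}.
\]
This is trivial if $a(x)=0$. Thus $a\,\Id$ satisfies $(G_{2\Lambda_0})$ on $Z$.

Let $\chi_0\in C^\infty(\R)$ equal $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$, and set $\chi=\chi_0(\eps^{-m}a)$. By Step 2, the net $(1-\chi)u$ is moderate, and so is
\[
(\partial_t^2-a\Delta)(\chi u)=\chi f-2a\Div(u\nabla\chi)+au\Delta\chi.
\]
Since $\chi u$ is supported in $Z$, Proposition \ref{prop_energy} applies to it with $\Lambda=O(\ell)$. Therefore $\chi u$ is moderate too, and (i) follows.
\end{proof}

\subsection{Dependence on the mollifier}
Because \eqref{criterion} is a linear inequality, the Dirac measure is the worst coefficient.

\begin{corollary}\label{cor_iso}
Fix a mollifier $\varphi$. Call a scale $\omega$ \emph{good} if the isotropic problem is very weakly well-posed for $a*\varphi_{\omega(\eps)}$ whenever $0\le a\in\E'(\R^n)$.
\begin{itemize}
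\item[(i)] A scale $\omega$ is good if and only if, for some $K$ and all small $\eps$,
\begin{equation}\label{crit_phi}
\Delta\varphi\le K\omega(\eps)^{n+2}\ell^2+\eps^{-K}\varphi\quad\text{on }\R^n.
\end{equation}
\item[(ii)] All scales are good if and only if $\Delta\varphi\le C\varphi^\theta$ for some $C>0$ and $\theta\in(0,1)$. This holds for the standard mollifier $c\exp(-1/(1-|x|^2))1_{\{|x|<1\}}$.
\item[(iii)] If $\Delta\varphi>0$ at some zero of $\varphi$, then $\omega$ is good if and only if $\omega(\eps)^{-n-2}=O(\ell^2)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Up to a change of $K$, condition \eqref{crit_phi} is \eqref{criterion} for the Dirac measure, that is, for $a_\eps=\varphi_{\omega(\eps)}$. Convolving that inequality with a finite measure $a\ge0$ gives \eqref{criterion} for $a*\varphi_{\omega(\eps)}$, with a larger $K$.

(ii) For every $\nu>0$ we have $\varphi^\theta\le\nu^\theta+\nu^{\theta-1}\varphi$. The choice $\nu^\theta=\omega(\eps)^{n+2}$ proves sufficiency. Conversely, if $\omega(\eps)=\eps$ is good, then $\Delta\varphi\le\eps+\eps^{-K}\varphi$ for small $\eps$. Where $\varphi$ is small and positive we take $\eps=\varphi^{1/(K+1)}$, and at its zeros we let $\eps\to0$. This gives the inequality with $\theta=1/(K+1)$. The standard mollifier satisfies $|\Delta\varphi|\le C(1-|x|^2)^{-4}\varphi\le C'\varphi^{1/2}$ for $|x|<1$.

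(iii) For necessity, evaluate \eqref{crit_phi} at the zero. Sufficiency holds because $\Delta\varphi$ is bounded.
\end{proof}

\section{Very weak well-posedness in arbitrary space dimension}\label{sec_scale}

For general coefficients in dimension $n\ge2$, the choice of mollifier plays no role.

\begin{theorem}\label{thm_scale}
Let $-n\le s<2$, let $\omega$ be a scale, and consider the condition
\begin{equation}\label{sharp}
\omega(\eps)^{s-2}=O\big(\ln^2(1/\eps)\big)\quad\text{as }\eps\to0.
\end{equation}
\begin{itemize}
\item[(i)] Assume \eqref{sharp}. Let $A\ge0$ have entries in $X^s$, and let $A$ be diagonal if $s>0$. Then, for every mollifier $\varphi$, the problem \eqref{CP} is very weakly well-posed for $(A*\varphi_{\omega(\eps)})_\eps$.
\item[(ii)] Assume that $n\ge2$ and that \eqref{sharp} fails. Let $f=0$, $g_1=0$, and let $g_0\in C_c^\infty(\R^n)$ equal $x_1^2-x_2^2$ for $|x|\le2$. There is a diagonal matrix $A\ge0$ with entries in $X^s\cap L^1$ such that, for every mollifier $\varphi$, the solution net for $(A*\varphi_{\omega(\eps)})_\eps$ is not moderate.
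\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
By Proposition \ref{prop_glaeser} and \eqref{sharp}, condition $(G_\Lambda)$ holds on $\R^n$ with $\Lambda=O(\ell)$. For each $k$, the factor $M_k^{k+1}e^{C\Lambda}$ in Proposition \ref{prop_energy} is then bounded by a power of $1/\eps$.
\end{proof}

For (ii) we construct a diagonal operator with a non-real eigenvalue. We then show that the resulting growth survives mollification, and finally we add up rescaled copies of this operator.

\subsection{A non-real eigenvalue}
Let $Q=(0,\pi)^2\times(0,1)^{n-2}$, let $O$ be an open ball with closure in $Q$, and put $D=\partial_1^2-\partial_2^2$. Function spaces are complex in this section. For $h\in C_c^\infty(O)$ consider the bilinear form
\[
\fb_h(u,v)=\int\big(\nabla u\cdot\nabla v+\partial_1u\,\partial_1(hv)-\partial_2u\,\partial_2(hv)\big)dx.
\]
If $u$ is smooth and $v\in H^1(\R^n)$ has compact support, then
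\begin{equation}\label{parts}
\fb_h(u,v)=-\int(\Delta u+hDu)\,v\,dx.
\end{equation}
For $|h|\le1/2$, let $S_h$ be the operator in $L^2(Q)$ associated with this form: $S_hv=\psi$ means that $v\in H_0^1(Q)$ and $\fb_h(u,v)=\int u\psi\,dx$ for all $u\in H^1_0(Q)$. It has compact resolvent, and $S_0$ is the positive Dirichlet Laplacian.

\begin{lemma}\label{lem_eig}
There is a real $h_0\in C_c^\infty(O)$ with $|h_0|\le1/4$ such that $S_{h_0}$ has a simple eigenvalue $z_0\notin\R$, whose eigenfunction $v_0$ satisfies $\int h_0v_0\,dx\ne0$.
\end{lemma}

\begin{proof}
The eigenvalue $\mu=5+(n-2)\pi^2$ of $S_0$ is double, with orthonormal eigenfunctions
\[
e_1=c\sin x_1\sin2x_2\prod_{j\ge3}\sin\pi x_j,\qquad e_2=c\sin2x_1\sin x_2\prod_{j\ge3}\sin\pi x_j.
\]
They satisfy $De_1=3e_1$ and $De_2=-3e_2$.

The analytic functions $e_1^2$, $e_2^2$, $e_1e_2$, $e_1$ are linearly independent on $\R^n$, hence on $O$. Indeed, the last one is odd in $x_1$, the others are even, and $e_2/e_1$ is not constant. So there is a real $h\in C_c^\infty(O)$ with
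\[
\int he_1^2=\int he_2^2=0,\qquad\int he_1e_2=\int he_1=1.
\]

For small $\delta$ the forms $\fb_{\delta h}$ define a holomorphic family of type (B). Therefore the spectral projection $P_\delta$ of $S_{\delta h}$ for a small fixed disc around $\mu$ has rank two and is holomorphic in $\delta$; see \cite[Chapter VII, \S1.3 and \S4.2]{K}. By \eqref{parts},
\[
\int e_i\,(S_{\delta h}-\mu)P_\delta e_j=-\delta\int h(De_i)P_\delta e_j=-\delta\int h(De_i)e_j+O(\delta^2).
\]
In the basis $P_\delta e_1,P_\delta e_2$ of the range of $P_\delta$, the matrix of $S_{\delta h}$ is thus
\[
\mu\,\Id+\delta\begin{pmatrix}0&-3\\3&0\end{pmatrix}+O(\delta^2).
\]
For small $\delta>0$ it has the simple eigenvalue $\mu+3\ii\delta+O(\delta^2)$, with an eigenfunction which tends to $e_1-\ii e_2$ in $L^2$ as $\delta\to0$. Since $\int h(e_1-\ii e_2)$ has real part $1$, we can take $h_0=\delta h$ with $\delta$ small.
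\end{proof}

\subsection{Stability of the exponential growth}
Let $0<\eta<\min\{1/4,\dist(O,\partial Q)\}$. A pair of real functions $a\in C_c^\infty(\R^n)$, $h\in C_c^\infty(O)$ is called \emph{$\eta$-admissible} if
\[
0\le a\le1,\qquad a(x)=1_Q(x)\ \text{ when }\dist(x,\partial Q)\ge\eta,\qquad\|h-h_0\|_{C^1}\le\eta.
\]
In that case $a=1$ on $O$ and $|h|\le1/2$. So $a\Delta+hD$ is a diagonal operator with non-negative coefficients.

\begin{proposition}\label{prop_growth}
There are $\eta,\gamma,c>0$ such that, for every $\eta$-admissible pair, the smooth solution of
\begin{equation}\label{model}
\partial_t^2U=a\Delta U+hDU,\qquad U(0,x)=x_1^2-x_2^2,\qquad\partial_tU(0,x)=0
\end{equation}
satisfies $\sup_{x\in\supp a}\|\nabla^2U(t,x)\|\ge c\sinh(\gamma t)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $\mathbb D$ be a closed disc centred at $z_0$ which does not meet $\R$ and contains no other eigenvalue of $S_{h_0}$. For an admissible pair define $\mathcal T(z):V_a\to V_a'$ by
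\[
\langle\mathcal T(z)v,u\rangle=\fb_h(u,v)-z\int\frac{uv}a\,dx.
\]

\emph{Step 1: the Fredholm property.} Write $\fb_h=\mathfrak s+\mathfrak k$, where
\[
\mathfrak k(u,v)=\int(\partial_1h\,\partial_1u-\partial_2h\,\partial_2u)\,v\,dx.
\]
Then $\mathfrak s(\bar v,v)$ is real and at least $\frac12\|\nabla v\|_{L^2}^2$. For $p,q\ge0$ and $z\in\mathbb D$ we have $|p-zq|\ge c(p+q)$. Hence
\begin{equation}\label{coercive}
\begin{split}
|\mathfrak s(\bar v,v)-zJ_a(v)|&\ge c\|v\|_{V_a}^2,\\
|\mathfrak k(u,v)|&\le C\|\nabla u\|_{L^2}\|v\|_{L^2},
\end{split}
\end{equation}
with constants independent of the pair and of $z\in\mathbb D$. By the Lax--Milgram lemma and the compact embedding of $V_a$ in $L^2$, the operator $\mathcal T(z)$ is an isomorphism plus a compact operator. It is therefore invertible whenever it is injective.

\emph{Step 2: compactness.} Take any sequence of $\eta_j$-admissible pairs $(a_j,h_j)$ with $\eta_j\to0$, and call the corresponding operators $\mathcal T_j$. By the Fredholm alternative we can fix $\psi\in L^2(Q)$ outside the range of $S_{h_0}-z_0$; we extend it by zero. Suppose that
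\[
\mathcal T_j(z_j)v_j=\theta_j\psi,\qquad z_j\to z\ \text{in }\mathbb D,\qquad\theta_j\to\theta\ \text{in }\mathbb C,\qquad\sup_j\|v_j\|_{L^2}<\infty.
\]
We claim that a subsequence of $v_j$ converges in $L^2(\R^n)$ to a solution of $(S_{h_0}-z)v=\theta\psi$.

Testing with $\bar v_j$ and using \eqref{coercive}, we see that $v_j$ is bounded in $H^1$. Its support lies within distance $\eta_j$ of $Q$. So a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a function $v$ supported in $\overline Q$. Thus $v\in H_0^1(Q)$. If $u\in C_c^\infty(Q)$, then $a_j=1$ on $\supp u$ for large $j$, and in the limit $\fb_{h_0}(u,v)-z\int uv=\theta\int u\psi$. The claim follows by density.

\emph{Step 3: an eigenfunction.} Suppose that, along a subsequence, $\mathcal T_j(z)$ is invertible for all $z\in\mathbb D$. Then $v_j(z)=\mathcal T_j(z)^{-1}\psi$ is holomorphic near $\mathbb D$. Its $L^2$-norm attains its maximum $N_j$ over $\mathbb D$ at some $z_j\in\partial\mathbb D$.

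If a subsequence of $N_j$ is bounded, Step 2 applied to $v_j(z_0)$ puts $\psi$ in the range of $S_{h_0}-z_0$. If $N_j\to\infty$, Step 2 applied to $v_j(z_j)/N_j$ produces an eigenvalue of $S_{h_0}$ on $\partial\mathbb D$. Both are impossible. Hence for all large $j$ there are $z_j\in\mathbb D$ and $v_j\in V_{a_j}$ with
\[
\mathcal T_j(z_j)v_j=0,\qquad\|v_j\|_{L^2}=1.
\]
Normalise $v_0$ in $L^2$. By Step 2, every subsequence of $v_j$ has a further subsequence which converges to a unimodular multiple of $v_0$. So $|\int h_jv_j|\to|\int h_0v_0|>0$.

The sequence of pairs was arbitrary. Consequently there are $\eta,c_0>0$ such that every $\eta$-admissible pair admits $z\in\mathbb D$ and $v\in V_a$ with
\[
\mathcal T(z)v=0,\qquad\|v\|_{L^2}=1,\qquad\Big|\int hv\,dx\Big|\ge c_0.
\]

\emph{Step 4: growth.} Put $W=\Delta U+hDU$. Since $ah=h$, we have $\partial_t^2U=aW\in V_a$. By \eqref{parts}, the function $y(t)=\int W(t)v\,dx$ equals $-\fb_h(U(t),v)$. Therefore
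\[
y''=-\fb_h(aW,v)=-z\int Wv\,dx=-zy,\qquad y(0)=4\int hv\,dx,\qquad y'(0)=0.
\]
It follows that $|y(t)|\ge4c_0|\cos(t\sqrt z)|\ge4c_0\sinh(\gamma t)$, where $\gamma=\min_{z\in\mathbb D}|\operatorname{Im}\sqrt z|>0$. Finally, $|y(t)|\le C\sup_{\supp a}\|\nabla^2U(t)\|$ with $C$ independent of the pair.
\end{proof}

\subsection{Construction of the coefficients}\label{sub_balls}
Summing concentrated pieces is a classical way to build counterexamples; see \cite{CDS} for coefficients depending on time and \cite{CZ} for coefficients depending on space. For $k\ge1$ let
\[
p_k=(2^{-k},0,\dots,0),\qquad B_k=B(p_k,2^{-k-2}),\qquad B'_k=B(p_k,2^{-k-3}).
\]
Then $\dist(B_k,B'_j)\ge2^{-k-3}$ for $j\ne k$. Consider a series whose $k$-th term is supported in $B'_k$, and suppose that $\supp\varphi_r\subset B(0,2^{-k-4})$. The convolution of the sum with $\varphi_r$ then vanishes near $\partial B_k$, and in $B_k$ only the $k$-th term contributes to it.

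\begin{proof}[Proof of Theorem \ref{thm_scale}(ii)]
Take $\eta$ from Proposition \ref{prop_growth}, and choose $b$ such that $(b,h_0)$ is $\eta/2$-admissible. Set $b_1=b+h_0$, $b_2=b-h_0$ and $b_i=b$ for $i\ge3$.

Since \eqref{sharp} fails, we can choose $\eps_k\downarrow0$ so that $r_k=k\,\omega(\eps_k)$ satisfies
\[
r_k\le4^{-k},\qquad p_k+r_k\supp b\subset B'_k,\qquad\sigma_k:=2^{-k}r_k^{(s-2)/2}\ge k\,\ell(\eps_k).
\]
Define
\[
a_i(x)=\sum_{k\ge1}\sigma_k^2r_k^2\,b_i\Big(\frac{x-p_k}{r_k}\Big)=\sum_{k\ge1}4^{-k}r_k^s\,b_i\Big(\frac{x-p_k}{r_k}\Big).
\]
The series converges absolutely in the norms of $X^s$ and $L^1$. Its sum is non-negative and supported in the unit ball.

Let $\varphi$ be any mollifier, let $k$ be large and take $\eps=\eps_k$. In $B_k$ the regularised coefficients are
\[
\sigma_k^2r_k^2\,(b_i*\varphi_{1/k})\Big(\frac{x-p_k}{r_k}\Big).
\]
The pair $(b*\varphi_{1/k},h_0*\varphi_{1/k})$ is $\eta$-admissible. Let $U_k$ be the corresponding solution of \eqref{model}. Translation and mollification change $x_1^2-x_2^2$ only by affine functions. By Corollary \ref{cor_smooth}, the difference
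\[
u_{\eps_k}(t,x)-r_k^2\,U_k\Big(\sigma_kt,\frac{x-p_k}{r_k}\Big)
\]
is therefore an affine function of $x$ in $B_k$. Proposition \ref{prop_growth} gives
\[
\sup_{|x|\le1}\|\nabla^2u_{\eps_k}(T,x)\|\ge c\sinh(\gamma\sigma_kT)\ge\frac c4\,\eps_k^{-\gamma Tk}
\]
for all large $k$. So the net is not moderate.
\end{proof}

\section{Convergence and applications}\label{sec_limit}

\subsection{The limit for the isotropic equation}
Let $a\ge0$ be a compactly supported measure, with Lebesgue decomposition $a=\rho\,dx+a_{\rm sing}$. We use the notation
\[
Iu(t)=\int_0^t(t-t')u(t')\,dt',\qquad G(t)=g_0+tg_1+If(t).
\]
For a smooth coefficient $\rho$, the Cauchy problem is equivalent to $u-G=\rho\Delta Iu$. The weak form of this identity is meaningful for every $\rho\in L^1$.

\begin{theorem}\label{thm_limit}
Let $n\ge1$ and $A=a\,\Id$. Assume, in addition to the standing hypotheses, that $g_0,g_1\in H^1(\R^n)$ and $f\in L^1((0,T),H^1(\R^n))$. There is a unique $u\in C([0,T],H^1(\R^n))$ such that, for every $t$, we have $u(t)-G(t)\in V_\rho$ and
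\begin{equation}\label{limit}
\int\frac{(u(t)-G(t))\phi}{\rho}\,dx+\int\nabla Iu(t)\cdot\nabla\phi\,dx=0\quad\text{for all }\phi\in V_\rho.
\end{equation}
For every mollifier $\varphi$ and every scale $\omega$, the solutions $u_\eps$ for $a_\eps=a*\varphi_{\omega(\eps)}$ converge to $u$ in $C([0,T],H^1(\R^n))$.
\end{theorem}

The proof uses the standard link between variational convergence and convergence of resolvents \cite{DM}. The two inequalities in Step 2 are of the type known for convex functionals of measures since \cite{GS}.

\begin{proof}
Let $\Omega$ be a ball containing the supports of $a$, of the data and of their regularisations. We work in the real space $\mathcal H=H_0^1(\Omega)$, with inner product $(u,v)=\int\nabla u\cdot\nabla v\,dx$ and norm $\|\cdot\|$. It contains $V_\rho$ and $V_{a_\eps}$.

\emph{Step 1: a self-adjoint operator.} For $u\in\mathcal H$ we write $\cL_\rho u=v$ if
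\[
v\in V_\rho\quad\text{and}\quad\int\frac{v\phi}\rho\,dx=(u,\phi)\ \text{ for all }\phi\in V_\rho.
\]
There is at most one such $v$. For $u,u'$ in the domain, $(u,\cL_\rho u')=\int(\cL_\rho u)(\cL_\rho u')\rho^{-1}dx$. So $\cL_\rho$ is symmetric and non-negative. Given $g\in\mathcal H$, the functional
\[
F_\rho(v)=\|g-v\|^2+J_\rho(v)
\]
has a unique minimiser $v\in V_\rho$, and its Euler equation says that $\cL_\rho(g-v)=v$. Hence $1+\cL_\rho$ is onto, and
\begin{equation}\label{resolvent}
(1+\cL_\rho)^{-1}g=g-v.
\end{equation}
This inverse is bounded, symmetric and injective. Thus $\cL_\rho$ is densely defined and self-adjoint.

Condition \eqref{limit} means that $u+\cL_\rho Iu=G$. On the range of each spectral projection $1_{[0,m]}(\cL_\rho)$, this is a Volterra equation with a bounded operator. Letting $m\to\infty$ and using that $\cL_\rho$ is closed, we find that it has the unique continuous solution
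\begin{equation}\label{formula}
u(t)=\mathcal C_\rho(t)g_0+\mathcal S_\rho(t)g_1+\int_0^t\mathcal S_\rho(t-t')f(t')\,dt',
\end{equation}
where $\mathcal C_\rho(t)=\cos(t\sqrt{\cL_\rho})$ and $\mathcal S_\rho(t)=\int_0^t\mathcal C_\rho(t')\,dt'$.

For $w\in C_c^\infty(\Omega)$ we have $\cL_{a_\eps}w=-a_\eps\Delta w$, because elements of $V_{a_\eps}$ vanish a.e.\ where $a_\eps=0$. So $u_\eps$ is given by \eqref{formula}, with $a_\eps$ in place of $\rho$ and with the regularised data.

\emph{Step 2: convergence of the functionals.} Write $\omega=\omega(\eps)$, and let $v\in V_\rho$. By the Cauchy--Schwarz inequality,
\[
|v*\varphi_\omega|^2\le(\rho*\varphi_\omega)\Big(\frac{v^2}\rho*\varphi_\omega\Big)\le a_\eps\Big(\frac{v^2}\rho*\varphi_\omega\Big).
\]
Hence
\begin{equation}\label{limsup}
J_{a_\eps}(v*\varphi_\omega)\le J_\rho(v),\qquad v*\varphi_\omega\to v\ \text{ in }\mathcal H.
\end{equation}

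Next suppose that $w_\eps\to w$ weakly in $\mathcal H$, along a sequence $\eps\to0$. For $\phi\in C(\overline\Omega)$ we have $w_\eps^2/a_\eps\ge2w_\eps\phi-a_\eps\phi^2$. Therefore
\[
\liminf J_{a_\eps}(w_\eps)\ge2\int w\phi\,dx-\int\phi^2\,da.
\]
By density this holds for all $\phi\in L^2(\overline\Omega,dx+a)$. Let $\delta>0$. Take $\phi=0$ on a Lebesgue null Borel set carrying $a_{\rm sing}$, and $\phi=w/(\rho+\delta)$ elsewhere. The right-hand side is then at least $\int w^2/(\rho+\delta)\,dx$. Letting $\delta\to0$ we obtain
\begin{equation}\label{liminf}
\liminf J_{a_\eps}(w_\eps)\ge J_\rho(w).
\end{equation}

\emph{Step 3: convergence of the resolvents.} Fix $g\in\mathcal H$, and let $v_\eps$ and $v$ minimise $F_{a_\eps}$ and $F_\rho$. Since $F_{a_\eps}(v_\eps)\le\|g\|^2$, the net $v_\eps$ is bounded. If $w$ is a weak limit along a sequence, then \eqref{liminf} and \eqref{limsup} give
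\[
F_\rho(w)\le\liminf F_{a_\eps}(v_\eps)\le\limsup F_{a_\eps}(v_\eps)\le\limsup F_{a_\eps}(v*\varphi_\omega)\le F_\rho(v).
\]
So $w=v$ and $F_{a_\eps}(v_\eps)\to F_\rho(v)$. In view of \eqref{liminf}, this forces $\|g-v_\eps\|\to\|g-v\|$. Thus $v_\eps\to v$ strongly. By \eqref{resolvent}, $(1+\cL_{a_\eps})^{-1}\to(1+\cL_\rho)^{-1}$ strongly.

\emph{Step 4: convergence of the solutions.} By the Stone--Weierstrass theorem, $\Phi(\cL_{a_\eps})\to\Phi(\cL_\rho)$ strongly for every continuous $\Phi$ on $[0,\infty)$ which vanishes at infinity. The convergence is uniform when $\Phi$ ranges over a set that is compact for the supremum norm. The functions $\Phi_t(\lambda)=\cos(t\sqrt\lambda)/(1+\lambda)$, $0\le t\le T$, form such a set. For $g=(1+\cL_\rho)^{-1}g'$ it follows that
\[
\|\mathcal C_{a_\eps}(t)g-\mathcal C_\rho(t)g\|\le\|g-(1+\cL_{a_\eps})^{-1}g'\|+\|\Phi_t(\cL_{a_\eps})g'-\Phi_t(\cL_\rho)g'\|\to0
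\]
uniformly in $t$. These $g$ are dense and the cosine operators are contractions, so the convergence holds for all $g\in\mathcal H$. The regularised data converge in $\mathcal H$ and in $L^1((0,T),\mathcal H)$. The theorem now follows from \eqref{formula} and dominated convergence.
\end{proof}

\subsection{The regularity threshold for diagonal equations}
Without isotropy, $C^{1,1}$ is the borderline for convergence. Part (i) below extends the argument of \cite[Section 6.2]{G21} and is included for comparison with (ii).

\begin{theorem}\label{thm_nolimit}
Consider the diagonal problem.
\begin{itemize}
\item[(i)] If $0\le a_i\in C^{1,1}$ and the data are smooth, then $u_\eps$ converges in $C([0,T],H^1)$ to a solution which is independent of the mollifiers and scales. For smooth $a_i$ it is the classical solution.
\item[(ii)] Let $n\ge2$, $f=0$ and $g_1=0$. There are $0\le a_i\in\bigcap_{s<2}X^s$ and $g_0\in C_c^\infty(\R^n)$ such that, for all mollifiers and scales, $u_\eps$ does not converge in $\D'((0,T)\times\R^n)$ along any sequence $\eps\to0$.
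\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $\Lambda$ and $M_2$ are bounded, so $u_\eps$ is bounded in $C([0,T],H^2)$ by Proposition \ref{prop_energy}. The regularised coefficients converge uniformly. The difference of two regularised solutions, with any mollifiers and scales, therefore solves a problem whose data tend to zero in the norm $\mathcal N_0$. We conclude by Proposition \ref{prop_energy} with $k=0$ and interpolation. For smooth $a_i$ the same comparison applies to the classical solution.

(ii) Put $\tau=\tanh(x_1+x_2)$ and
\[
w(x)=\frac{e^{2\ii(x_1-x_2)}}{(\cosh(x_1+x_2))^{1+\ii}},\qquad\beta_1=\frac{12+7\tau}{8(3-2\tau^2)},\qquad\beta_2=\frac{12-7\tau}{8(3-2\tau^2)},
\]
with $\beta_i=1$ for $i\ge3$. These functions are bounded together with all their derivatives, and $1/5<\beta_i<4$. Differentiation gives
\begin{align*}
\partial_1^2w&=\big(-(5+\ii)+(4-4\ii)\tau+(1+3\ii)\tau^2\big)w,\\
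\partial_2^2w&=\big(-(5+\ii)-(4-4\ii)\tau+(1+3\ii)\tau^2\big)w.
\end{align*}
Hence $\sum_i\beta_i\partial_i^2w=-\lambda^2w$, where $\lambda^2=5+\ii$.

We use the balls of Subsection \ref{sub_balls}. Let $\chi\in C_c^\infty(B(0,1))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. Set $\chi_k(x)=\chi(2^{k+3}(x-p_k))$, $r_k=4^{-k}$ and
\[
a_i(x)=\sum_{k\ge1}k^6r_k^2\chi_k(x)\,\beta_i\Big(\frac{x-p_k}{r_k}\Big),\qquad g_0(x)=\sum_{k\ge1}e^{-k^2}\chi_k(x)\,w\Big(\frac{x-p_k}{r_k}\Big).
\]
For $0<s<2$, the $k$-th term of $a_i$ has norm $O(k^6r_k^{2-s})$ in $X^s$. The $k$-th term of $g_0$ has $C^m$-norm $O(e^{-k^2}4^{mk})$. So $a_i$ and $g_0$ have the stated regularity.

Fix $k$. By Corollary \ref{cor_smooth} and part (i), $u_\eps$ converges in $L^2((0,T)\times B_k)$ to the classical solution $u^{(k)}$ of the problem given by the $k$-th terms. Its speed of propagation is less than $2k^3r_k$, and $\chi_k=1$ on $B(p_k,2^{-k-4})$. For large $k$ we therefore have
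\[
u^{(k)}(t,x)=e^{-k^2}\cos(\lambda k^3t)\,w\Big(\frac{x-p_k}{r_k}\Big),\qquad0\le t\le T,\quad|x-p_k|\le r_k.
\]
Choose an even $\theta\in C_c^\infty(\R)$ with $\int\theta(t)\cos(\lambda t)\,dt\ne0$, and $\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta w\,dx\ne0$. For large $k$ the test functions
\[
\Psi_k(t,x)=\theta\big(k^3(t-T/2)\big)\,\zeta\Big(\frac{x-p_k}{r_k}\Big)
\]
are supported in a fixed compact subset of $(0,T)\times\R^n$. If $u$ were a distributional limit of $u_\eps$ along a sequence, then
\[
|\langle u,\Psi_k\rangle|=c\,e^{-k^2}k^{-3}r_k^n\,|\cos(\lambda k^3T/2)|\ge e^{c'k^3}
\]
for large $k$, with $c,c'>0$, because $\lambda\notin\R$. But $u$ has finite order $N$ on that compact set, so $|\langle u,\Psi_k\rangle|\le C4^{Nk}$. This is a contradiction.
\end{proof}

\subsection{Example 1}
Let $A=a\,\Id$, where $a\ge0$ is any compactly supported singular measure. Then $V_\rho=\{0\}$. For data as in Theorem \ref{thm_limit}, the limit is $g_0+tg_1+If$, so no propagation remains. More generally, adding a Dirac mass or a Cantor measure to an isotropic coefficient leaves the limit unchanged.

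Moderateness is more sensitive than the limit. Let $a$ be the Dirac measure and $\omega(\eps)=\eps$. By Theorem \ref{thm_iso} and Corollary \ref{cor_iso}, the problem is very weakly well-posed for the standard mollifier $\varphi$. It is not very weakly well-posed for the mollifier $c|x|^2\varphi(x)$, since \eqref{criterion} then fails at the origin.

\subsection{Example 2}
Let $n=1$ and let $a$ be the Heaviside function, as in \cite[Section 6.3]{G21}. There only growth bounds depending on the mollifier were obtained. The regularised speed is at most $1$, so for compactly supported data we may replace $a$ by $1_{[0,R]}$ with $R$ large.

With the standard mollifier, Corollary \ref{cor_iso} gives a very weak solution at every scale, for all data in $\E'$. For data as in Theorem \ref{thm_limit}, all mollifiers and scales lead to the same limit $u$. Here $V_\rho=H_0^1(0,R)$, so $u=G$ for $x\le0$. For $x>0$ the limit solves $\partial_t^2u-\partial_x^2u=f$, with the given initial data and the boundary condition $u(t,0)=G(t,0)$.

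\end{document}
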